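\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\TSP}{\mathrm{TSP}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Branch-and-bound solves the random symmetric travelling salesman problem in time $\exp(n^{1/3+o(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random symmetric travelling salesman problem, the edges of the complete graph on $n$ vertices receive independent uniform or exponential costs. We prove that branch-and-bound with the 2-factor relaxation finds an optimal tour, and certifies it, in time $\exp(O(n^{1/3}\log^5 n))$ with high probability, whichever edges it branches on. To our knowledge, no algorithm was known to solve this problem in time $\exp(n^{1-\epsilon})$ for any $\epsilon>0$. The proof has two parts. The optimal tour exceeds the linear programming bound by at most $(\log^6 n)/n$, and only $\exp(O(n\Delta^{2/3}\log n))$ 2-factors lie within $\Delta$ of that bound.
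\end{abstract}

\maketitle

The travelling salesman problem (TSP) is NP-hard, and the classical dynamic program for it takes time about $2^n$ on $n$ cities~\cite{bellman,heldkarp}. Nevertheless, instances with thousands of cities are routinely solved to optimality by branch-and-bound~\cite{abcc}. Attempts to explain this success by analysing random instances go back to Bellmore and Malone~\cite{bellmore}, whose argument was later found to be flawed~\cite{lenstra}. The explanation cannot be entirely general: for random Euclidean instances, branch-and-bound with the standard relaxations needs $\exp(\Omega(n/\log^6 n))$ nodes~\cite{friezepegden}.

The known positive results concern the \emph{asymmetric} problem, where the costs of going from $u$ to $v$ and from $v$ to $u$ are independent. Karp~\cite{karp79} showed that the assignment relaxation is then asymptotically exact. Frieze and Sorkin~\cite{friezesorkin} bounded its error by $O((\log^2 n)/n)$ and deduced an exact algorithm with runtime $\exp(n^{1/2+o(1)})$. A preprint of Bell and Frieze~\cite{bellfrieze} reports a quasi-polynomial runtime. All of this work uses the fact that the optimal assignment is a uniformly random permutation, and so has few cycles.

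The \emph{symmetric} problem lacks this property, and much less is known about it. Its natural relaxation is the cheapest 2-factor, meaning a spanning subgraph in which every vertex has degree two. Frieze~\cite{frieze04} proved that the error of this relaxation is $o(1)$, and W\"astlund~\cite{wastlund} proved that the cost of the optimal tour converges to $2.0415\ldots$. Bell and Frieze~\cite[Section 8]{bellfrieze} point out that the error bounds lag behind the asymmetric ones, and leave open how efficient branch-and-bound is in this model.

In this paper we bound the error of the relaxation by $(\log^6 n)/n$, and show that branch-and-bound needs only $\exp(n^{1/3+o(1)})$ nodes. We do not reach the polynomial runtime that Bell and Frieze suggest may be possible.

Our approach comes from Montanaro's analysis of branch-and-bound for the Sherrington--Kirkpatrick model~\cite{montanaro}. There, building on~\cite{karpzhang}, the runtime is reduced to the size of the search tree truncated at the optimal cost. The random optimum is then replaced by a threshold which exceeds it with high probability, and the nodes below that threshold are counted in expectation. For the TSP the threshold has to be accurate to about $1/n$. We therefore measure it from a linear programming bound on the same instance, and calculate the first moment relative to the solutions of linear programs.

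{\bf Model for the problem and the algorithms.} Each edge $e$ of the complete graph on $n$ vertices has an independent cost $c_e\ge0$. We assume that the costs have a common density which equals $1+O(t)$ as $t\downarrow0$. This covers the uniform distribution on $[0,1]$ and the exponential distribution with mean 1. A tour is a connected 2-factor, and $\TSP$ denotes the least cost of a tour. We write $\LP$ for the minimum of $c(x)=\sum_e c_ex_e$ over the polytope
\[ P=\Big\{x:\ 0\le x_e\le1,\ \sum_{e\ni v}x_e=2\text{ for all }v\Big\}, \]
whose integer points are the 2-factors.

A \emph{restriction} $F$ fixes the values of $|F|$ edges to 0 or 1, and leaves the others \emph{free}. A \emph{branch-and-bound tree} has restrictions as its nodes and the empty restriction as its root. The children of a node strictly extend it, are pairwise incompatible, and between them allow all the tours that it allows. Each node carries a lower bound on the cost of these tours. We require only that this bound is at least the cost of the cheapest 2-factor allowed by the node, so it may be strengthened by cutting planes. To \emph{truncate} the tree at $b$ is to delete every node whose bound exceeds $b$, together with its descendants.

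Logarithms are natural, ``w.h.p.'' means with probability tending to 1, and arithmetic on costs takes unit time.

{\bf Statement of results.} We show that w.h.p.
\[ \LP\le\TSP\le\LP+\frac{\log^6n}{n}, \]
and that a tour meeting the upper bound can be found in polynomial time. We also show that w.h.p.\ \emph{every} branch-and-bound tree, truncated at this upper bound, has at most
\[ \exp\big(O(n^{1/3}\log^5n)\big) \]
nodes. It follows that Algorithm 1 solves the problem within this time, using polynomial space. The algorithm is correct on every input, and only its runtime is random. The formal statement is Theorem~\ref{thm:main} in Appendix~\ref{app:alg}.

\begin{figure}[t]
\noindent\framebox{\begin{minipage}{.45\textwidth}
\begin{enumerate}
\item Find a tour $z^*$ by the patching procedure of Appendix~\ref{app:gap}, or take any tour if that procedure fails.
\item Starting from the empty restriction, process nodes $F$ in depth-first order:
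\begin{enumerate}
\item Compute the cheapest 2-factor $z$ allowed by $F$. If there is none, or $c(z)\ge c(z^*)$, discard $F$.
\item Otherwise, if $z$ is a tour, set $z^*\leftarrow z$.
\item Otherwise, choose any free edge of $z$ and create two children by fixing it to 0 and to 1. If $z$ has no free edge, discard $F$.
\end{enumerate}
\item Return $z^*$.
\end{enumerate}
\end{minipage}}\\[4pt]
{\small Algorithm 1. Branch-and-bound with the 2-factor relaxation.}
\end{figure}

{\bf The cost of an optimal tour.} The first task is to show that the solution of the linear program has few cycles. Suppose that it has $M$ of them. The optimal dual variables are all $O((\log^2n)/n)$, so many triples of cycles contain edges at which the dual variables nearly agree. Exchanging three such edges merges the three cycles, and the merged solution is optimal for a new instance of comparable probability. With suitable weights, there are about $M^3$ ways to merge but only about $M$ ways to undo a merge, up to logarithmic factors. This forces $M$ to be polylogarithmic. The argument is a weighted form of the switching method~\cite{mckaywormald}. The cycles are then joined using P\'osa rotations~\cite{posa,bff}, a technique also used in~\cite{frieze04}.

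{\bf Counting cheap 2-factors.} Bounding a search tree by the number of near-optimal integer points is familiar from random integer programming~\cite{ddm}. The usual way to count these points is to list the edges of small reduced cost that they use, and this leads to the exponent $n^{1/2}$ of~\cite{friezesorkin}. We combine two other descriptions of a 2-factor $z$ which costs at most $\LP+\Delta$.

First, while $z$ differs from the solution of the linear program on more than $s$ edges, we fix one of these edges to agree with $z$ and solve again. A typical choice raises the optimum by at least about $s/n^2$. So roughly $n^2\Delta/s$ steps bring the solution within $s$ edges of $z$.

Second, we raise slightly the costs of the edges which touch the remaining difference, by an amount of order $w$. This changes the probability of the instance by a factor $e^{O(nsw)}$. In the new instance the difference can be recovered from about $\Delta/w$ landmarks by following nearly shortest paths. There is one obstacle: the difference may have many components, each needing a landmark. We overcome it by rewiring the components into two long chains.

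The three contributions $n^2\Delta/s$, $nsw$ and $\Delta/w$ balance at $n\Delta^{2/3}$. The corresponding distance $s=n\Delta^{1/3}$ agrees with the cubic scaling law for near-optimal solutions predicted by Aldous and Percus~\cite{aldouspercus}.

{\bf Conclusions and further work.} We have bounded the truncated search tree for the random symmetric TSP without any assumption on the branching rule. Since the bound concerns the truncated tree, the quantum algorithm of~\cite{montanaro} also applies, although it only improves the constant in the exponent.

The main remaining question is whether a well-chosen rule, such as branching on the shortest subtour, gives a polynomial or quasi-polynomial runtime. Our argument counts all the 2-factors which are cheaper than the optimal tour, so it cannot distinguish good rules from bad ones. We expect that the exponent $1/3$ is correct for this count, but we have not proved a matching lower bound. The powers of $\log n$ have not been optimised.

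\appendix

\section{Background: the linear programming relaxation}
\label{app:lp}

This appendix collects the standard facts that we use; see~\cite{schrijver}. Throughout, $n$ is sufficiently large and $C$ denotes an absolute constant which may change between occurrences.

Every vertex $x$ of $P$ has entries in $\{0,\frac12,1\}$. Its \emph{half edges}, those with $x_e=\frac12$, form vertex-disjoint odd cycles, which we call \emph{half cycles}. The vertex--edge incidence matrix of an odd cycle has determinant $\pm2$. A cheapest 2-factor under any restriction can be found in polynomial time.

A restriction $F$ defines a face $P_F$ of $P$, and we consider only nonempty faces. Call $c$ \emph{generic} if distinct vertices of $P$ have distinct costs, which holds for almost every $c$. Then $c$ has a unique minimiser $x^F$ on $P_F$, whose cost we denote by $\LP_F$.

By duality, $x\in P_F$ is optimal if and only if there are \emph{potentials} $y\in\R^n$ whose \emph{reduced costs} $\bar c_{uv}=c_{uv}-y_u-y_v$ satisfy, for all free edges $e$,
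\begin{equation}\label{eq:dual}
\bar c_e\ge0\text{ if }x_e<1,\qquad \bar c_e\le0\text{ if }x_e>0.
\end{equation}
In that case every $z\in P_F$ satisfies
\begin{equation}\label{eq:excess}
c(z)-c(x)=\sum_e|\bar c_e|\,|z_e-x_e|.
\end{equation}

We also use a theorem of Kotzig~\cite{kotzig}. Suppose that the edges of a connected multigraph have signs, and that each vertex meets equally many edges of each sign. Then there is a closed Euler tour along which the signs alternate.

\section{Analysis of Algorithm 1}
\label{app:alg}

\begin{thm}\label{thm:main}
Let the costs be independent with a common density equal to $1+O(t)$ as $t\downarrow0$, and set $\Delta=(\log^6n)/n$. Then w.h.p.\ the following hold.
\begin{enumerate}
\item $\TSP\le\LP+\Delta$.
\item Every branch-and-bound tree truncated at $\LP+\Delta$ has at most $\exp(Cn^{1/3}\log^5n)$ nodes.
\item Algorithm 1 returns an optimal tour in time at most $\exp(Cn^{1/3}\log^5n)$.
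\end{enumerate}
\end{thm}

We deduce this from two results on exponential costs, which are proven in Appendices~\ref{app:gap} and~\ref{app:count}.

\begin{thm}\label{thm:gap}
For exponential costs of mean 1, there is a polynomial-time procedure which w.h.p.\ finds a tour of cost at most $\LP+(\log^6n)/n$.
\end{thm}

\begin{thm}\label{thm:count}
Let $((\log n)/n)^{3/2}\le\Delta\le1$. For exponential costs of mean 1, with probability at least $1-2/n$ there are at most $\exp(Cn\Delta^{2/3}\log n)$ 2-factors of cost at most $\LP+\Delta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the costs are exponential. The first claim follows from Theorem~\ref{thm:gap}.

Each leaf of a truncated tree allows a 2-factor of cost at most $\LP+\Delta$. Different leaves are incompatible, so these 2-factors are distinct. By Theorem~\ref{thm:count} there are at most $\exp(Cn^{1/3}\log^5n)$ leaves. The depth is at most $\binom n2$, and the second claim follows.

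Algorithm 1 never discards a tour cheaper than $z^*$, so it is correct. If step 1 finds a tour of cost at most $\LP+\Delta$, the algorithm processes only nodes of the truncated tree and their children. This gives the third claim.

For a general density, put $\tau=n^{-3/4}$. The $\chi^2$ divergence of the law of $\min\{c_e,\tau\}$ from its exponential counterpart is $O(\tau^3)$. Since $n^2\tau^3\to0$, the two instances can be coupled so that w.h.p.\ all these truncated costs agree.

Both instances then w.h.p.\ satisfy the event $\mathcal E$ of Lemma~\ref{lem:potentials} below. By that lemma, (\ref{eq:dual}) and (\ref{eq:excess}), in either instance the minimisers over $P$, and all 2-factors within $\Delta$ of them, use only edges of cost at most $\Delta+O((\log^2n)/n)<\tau$. So the two instances have the same value of $\LP$ and the same 2-factors of cost at most $\LP+\Delta$. The patching procedure w.h.p.\ uses only edges cheaper than $\tau$, and then behaves identically on the two instances. All three claims therefore transfer.
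\end{proof}

In the remaining appendices the costs are exponential with mean 1. Their joint density is $p(c)=\exp(-\sum_ec_e)$.

\section{Bound on the cost of an optimal tour}
\label{app:gap}

The proof of Theorem~\ref{thm:gap} rests on two lemmas, whose proofs are in Appendix~\ref{app:lemmas}. Put
\[ \lambda=\frac{400\log n}{n},\qquad Y=\lambda\log n. \]
Let $G$ be the graph of edges with cost at most $\lambda$. Let $N(X)$ be the set of vertices, inside or outside $X$, which have a $G$-neighbour in $X$. Let $\mathcal E$ be the event that $G$ has at most $\lambda n^2$ edges and that every vertex set $X$ satisfies
\[ |N(X)|\ge\min\{10|X|,\,0.9n\}. \]

\begin{lem}\label{lem:potentials}
$\Pr[\mathcal E]\ge1-1/n$. For any nonnegative costs satisfying $\mathcal E$, all optimal potentials for the unrestricted problem have $|y_v|\le Y$ for every $v$.
\end{lem}

We round a vertex $x$ of $P$ to a graph $\hat x$ as follows. Keep the edges with $x_e=1$. On each half cycle, skip the lowest-numbered vertex and add the perfect matching of the remaining path. In $\hat x$ the skipped vertices have degree 1, and all others have degree 2. Let $M_1(x)$ be the number of half cycles of $x$, and let $M_2(x)$ be the number of cycles of $\hat x$.

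\begin{lem}\label{lem:cycles}
The minimiser $x$ over $P$ satisfies $\E[M_1(x)+M_2(x)]\le C\log^3n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume $\mathcal E$. Then $G$ is connected, as each of its components has at least $0.9n$ vertices. Half edges have $c_{uv}=y_u+y_v$, so rounding a half cycle changes the cost by $-y_v$, where $v$ is the skipped vertex. Hence $c(\hat x)\le\LP+YM_1$.

We maintain a spanning graph $H$ of maximum degree at most 2, starting from $\hat x$. Say that a vertex of degree $2-k$ has $k$ \emph{holes}. The total number of holes is even. If $H$ has no holes and is not a tour, we add an edge of $G$ between two of its cycles, and delete an old edge at each endpoint. This creates two holes and reduces the number of components. If $H$ has holes, we perform a \emph{round}, which removes two holes without increasing the number of components. We thus reach a tour after at most $2(M_1+M_2)\le 2n$ rounds.

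To perform a round, mark a hole, at $v_0$ say. We build sets $X_0=\{v_0\}\subseteq X_1\subseteq\cdots$, and write $X_t^+$ for $X_t$ together with its $H$-neighbours. For each $v\in X_t$ we store a graph $H_v$ with the following properties:
\begin{itemize}
\item It arises from $H$ by adding at most $t$ edges of $G$ and deleting as many edges.
\item It has no more components than $H$.
\item The marked hole is at $v$, and the other holes have not moved.
\item Vertices outside $X_t^+$ have the same neighbours as in $H$.
\end{itemize}

Consider any $u\in N(X_t)\setminus X_t^+$, with a $G$-neighbour $v\in X_t$. Then $uv\notin H_v$. If $u$ has a hole, we add $uv$ to $H_v$ and the round is over. Otherwise we add $uv$ and delete one of the two old edges $uu'$, choosing it on the cycle closed by $uv$ if there is one. This does not increase the number of components, and it moves the marked hole to $u'\notin X_t$. We put $u'$ in $X_{t+1}$.

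Each $u'$ arises from at most two vertices $u$. So while $|X_t|\le0.09n$,
\[ |X_{t+1}|\ge|X_t|+\tfrac12\big(10|X_t|-3|X_t|\big). \]
Within $\log n$ steps, either the round is over or there are $0.09n$ possible positions $v$ for the marked hole.

In the latter case we repeat the construction from each $H_v$, moving a second hole. Unless this ends the round, we obtain $(0.09n)^2$ ordered pairs $(v,v')$, each with a graph having holes at $v$ and $v'$. Discard the pairs for which $v=v'$ or $vv'\in G\cup H$. At least $n^2/300$ distinct edges $vv'$ remain, and each would complete the round. We use the cheapest of them.

To bound the cost of this last edge, put $\tau_r=3Y+600r(\log n)/n^2$. Let $\mathcal F_r$ be generated by the truncated costs $\min\{c_e,\tau_r\}$. The event $\mathcal E$ belongs to $\mathcal F_0$. On $\mathcal E$, apply Lemma~\ref{lem:potentials} and (\ref{eq:dual}) to the costs truncated at $\tau_0$. A minimiser for those costs uses only edges of cost at most $2Y$, so it is also the true minimiser $x$. Thus $x$ is determined by $\mathcal F_0$.

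Suppose that each round $i<r$ ended with an edge cheaper than $\tau_i$. Then the candidate edges in round $r$ are determined by $\mathcal F_{r-1}$. By memorylessness, the conditional probability that none of them is cheaper than $\tau_r$ is at most
\[ \exp\big(-(\tau_r-\tau_{r-1})n^2/300\big)=n^{-2}. \]
So w.h.p.\ every round ends with an edge cheaper than $\tau_{2n}=O(Y)$.

Each round, including any joining of cycles before it, also adds $O(\log n)$ edges of $G$, at total cost $O(Y)$. The tour therefore costs at most $\LP+CY(M_1+M_2)$. By Lemma~\ref{lem:cycles} and Markov's inequality, $M_1+M_2\le\log^{3.5}n$ w.h.p., which gives the stated bound. Every step takes polynomial time.
\end{proof}

\section{Bound on the number of cheap 2-factors}
\label{app:count}

Write $d(z,x)$ for the number of edges on which $z$ and $x$ differ. The proof of Theorem~\ref{thm:count} uses two further lemmas, also proven in Appendix~\ref{app:lemmas}. The first says that every cheap 2-factor is close to the optimum under some short restriction. The second counts the cheap 2-factors which are close to one such optimum.

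\begin{lem}\label{lem:far}
Let $s,\Delta>0$, and let $j\ge12n^2\Delta/s$ be an integer. With probability at least $1-2^{-j}$, for every 2-factor $z$ with $c(z)\le\LP+\Delta$ there is a restriction $F$ such that $|F|<j$, $z\in P_F$ and $d(z,x^F)\le s$.
\end{lem}

\begin{lem}\label{lem:near}
Fix a restriction $F$, and let $s>0$ and $0<w\le\Delta\le1$. Let $N_F$ be the number of 2-factors $z\in P_F$ with $c(z)\le\LP_F+\Delta$ and $d(z,x^F)\le s$. Then
\[ \E[N_F]\le\exp\Big(C\Big(nsw+\frac{\Delta}{w}\log^2n+|F|\log n\Big)\Big). \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $D=n\Delta^{2/3}$, so that $D\ge\log n$, and choose
\[ s=n\Delta^{1/3},\qquad j=\lceil12D\rceil,\qquad w=\frac{\Delta\log n}{D}. \]
Then $n^2\Delta/s=D$, $nsw=D\log n$ and $w\le\Delta$. Since $\LP\le\LP_F$, Lemma~\ref{lem:far} shows that the number of 2-factors to be counted is at most $\sum_{|F|<j}N_F$, except with probability $2^{-j}\le1/n$.

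This sum has at most $n^{2j}$ terms. By Lemma~\ref{lem:near} its expectation is at most $\exp(CD\log n)$. By Markov's inequality it exceeds $n$ times this value with probability at most $1/n$.
\end{proof}

\section{Proofs of technical lemmas}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:potentials}]
The bound on the number of edges of $G$ fails with probability $o(1/n)$, by a Chernoff bound. If the expansion condition fails for a set $X$ of size $k$, there is a set $T$ with $|T|<\min\{10k,0.9n\}$ such that no edge of $G$ joins $X$ to the complement of $T$. There are at most $n^{11k}$ pairs $(X,T)$, and each excludes at least $kn/25$ edges from $G$. So the probability of failure is at most
\[ \sum_{k\ge1}n^{11k}e^{-\lambda kn/25}=\sum_{k\ge1}n^{-5k}=o(1/n). \]

Now assume $\mathcal E$, and let $(x,y)$ satisfy (\ref{eq:dual}). Put $A_t=\{v:y_v\ge t\}$ and $B_t=\{v:y_v\le-t\}$. If $x_{uv}>0$ then $y_u+y_v\ge0$. So every vertex of $B_t$ sends both its units of $x$ to $A_t$, and hence $|A_t|\ge|B_t|$. In particular, $|B_t|\le n/2$ for $t>0$.

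If $uv\in G$ and $x_{uv}<1$ then $y_u+y_v\le\lambda$. Each vertex has at most two edges with $x_e=1$, so $|B_{t-\lambda}|\ge|N(X)|-2|X|$ for every $X\subseteq A_t$. Taking $X$ as large as possible subject to $|X|\le0.09n$ gives
\[ |A_{t-\lambda}|\ge|B_{t-\lambda}|\ge\min\{8|A_t|,\,0.7n\}. \]
If $|y_v|=t$ then $A_t$ is nonempty. With $k=\lceil\log_8n\rceil$ we get $|B_{t-k\lambda}|\ge0.7n$. Therefore $t\le k\lambda\le Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
We treat two cases in parallel. In case 1, $M=M_1$, a ``cycle'' is a half cycle of $x$, and all its edges are \emph{eligible}. In case 2, $M=M_2$, a ``cycle'' is a cycle of $\hat x$, and its edges with $x_e=1$ are eligible. Every cycle has an eligible edge, since the rounding adds only a matching. Give each eligible edge the weight $1/h$, where $h$ is the number of eligible edges on its cycle. The total weight is $M$.

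A \emph{switching} of $x$ is an ordered triple of eligible edges $a_ib_i$, with $a_i<b_i$, which lie on three different cycles and satisfy $x_{a_ib_{i+1}}=0$. Indices are taken modulo 3. Its weight is the product of the three weights. Its \emph{result} $x'\in P$ is obtained by moving the value of $x$ from $a_ib_i$ to $a_ib_{i+1}$, for each $i$. This merges the three cycles into one, which in case 1 is again odd. The switching is \emph{admissible} for $c$ if $x$ is optimal, with potentials satisfying $|y_{b_i}-y_{b_{i+1}}|\le1/n$ for all $i$.

We claim that, for each fixed $x$ and each switching of it,
\begin{equation}\label{eq:switch}
\Pr[\text{admissible}]\le4e^4\Pr[x'\text{ is optimal}].
\end{equation}
Given admissible costs, define $y'$ by adding $1/n$ to $y$ at $a_1,a_2,a_3$. On the six edges of the switching, set
\begin{align*}
c'_{a_ib_i}&=c_{a_ib_{i+1}}+2/n,\\
c'_{a_ib_{i+1}}&=\begin{cases}y'_{a_i}+y'_{b_{i+1}}&\text{in case 1,}\\ c_{a_ib_i}&\text{in case 2.}\end{cases}
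\end{align*}
To the cost of every other edge, add $1/n$ for each endpoint in $\{a_1,a_2,a_3\}$. This preserves the reduced costs of those edges.

We have $c'_{a_ib_i}\ge y_{a_i}+y_{b_{i+1}}+2/n\ge y'_{a_i}+y'_{b_i}$. We also have
\[ c_{a_ib_i}\le y_{a_i}+y_{b_i}\le y'_{a_i}+y'_{b_{i+1}}\le y_{a_i}+y_{b_i}+2/n, \]
with equality on the left in case 1. Hence $c'\ge0$, the pair $(x',y')$ satisfies (\ref{eq:dual}) for $c'$, and $\sum_ec'_e\le\sum_ec_e+4$.

It remains to check the volume. In case 2, the map $c\mapsto c'$ is a permutation of coordinates followed by a translation. In case 1, the costs on the three old cycles are a linear function of the potentials on their vertices, with determinant $\pm8$. The costs on the merged cycle are a linear function of the new potentials, with determinant $\pm2$. The other coordinates are permuted and translated. In both cases the map is affine and injective, with Jacobian at least $1/4$ in absolute value. This proves (\ref{eq:switch}).

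Next we bound the weight of the admissible switchings from below. On $\mathcal E$, divide the eligible edges $ab$, $a<b$, into $Q=\lceil2nY\rceil$ classes, according to which interval of length $1/n$ contains $y_b$. In a class of weight $\mu$, the ordered triples have total weight $\mu^3$. Those with two edges on one cycle have weight at most $3\mu^2$. Those with some $x_{a_ib_{i+1}}>0$ have weight at most $18\mu^2$, because $a_i$ has at most three neighbours in the support of $x$, each on at most two eligible edges. As $\mu^3-21\mu^2\ge\mu^3/2-221\mu$, convexity shows that the admissible switchings have total weight at least
\[ \frac{M^3}{2Q^2}-221M. \]

Conversely, a switching with a given result $x'$ is determined by three things: the merged cycle, the oriented edge $a_1b_2$ on it, and the numbers $h_1,h_2,h_3$ of eligible edges on the old cycles. A merged cycle with $h$ eligible edges therefore accounts for weight at most
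\[ \sum_{h_1+h_2+h_3=h}\frac{2(h_1+h_2+h_3)}{h_1h_2h_3}\le6(1+\log n)^2. \]
Summing (\ref{eq:switch}) with weights, over all $x$ and all switchings, now gives
\[ \E[M^3\mathbf 1_{\mathcal E}]\le CQ^2(\log^2n)\,\E[M]. \]
Since $M\le n$, Lemma~\ref{lem:potentials} gives $\E[M]\le\E[M\mathbf 1_{\mathcal E}]+1$. By Jensen's inequality we conclude that $\E[M]\le CQ\log n\le C\log^3n$.
\end{proof}

The next proof uses an anticoncentration argument of the kind that underlies the isolation lemma~\cite{mvv,beiervocking}.

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Fix distinct edges $e_1,\dots,e_j$ and values $a_1,\dots,a_j\in\{0,1\}$ which define a nonempty face. Let $F_i$ fix the first $i$ of these edges, and put $g_i=\LP_{F_i}-\LP_{F_{i-1}}$. Call the sequence \emph{slow} if all $g_i>0$ and $\sum_ig_i\le\Delta$.

Hold all costs except $c_{e_i}$ fixed. Then $g_{i+1},\dots,g_j$ are constant, because $e_i$ is fixed in all the problems that define them. Moreover,
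\[ g_i=\max_x\big(\gamma_x+(a_i-x_{e_i})c_{e_i}\big), \]
where $x$ ranges over the vertices of $P_{F_{i-1}}$ and the $\gamma_x$ are constants. The terms with $x_{e_i}=a_i$ are at most 0. The other terms have slopes of one sign and of magnitude at least $1/2$. So the conditional law of $g_i$ has density at most 2 on $(0,\infty)$.

Integrating over $c_{e_1},\dots,c_{e_j}$ in this order, we find that the sequence is slow with probability at most $(2\Delta)^j/j!$. The expected number of slow sequences is therefore at most $(2n^2\Delta)^j/j!$.

Suppose that the conclusion fails for some $z$. Starting from the empty restriction, repeatedly choose an edge on which the current optimum differs from $z$, and fix it to its value in $z$. Each of the first $j$ steps offers more than $s$ choices. Each step strictly raises the optimum, by genericity, and the optimum never exceeds $c(z)$. So there are at least $s^j$ slow sequences. By Markov's inequality this has probability at most
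\[ \frac{(2n^2\Delta/s)^j}{j!}\le\Big(\frac{2e}{12}\Big)^j\le2^{-j}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
From each generic $c$ and each $z$ counted by $N_F$, we construct random costs $c'$. We then show that $c'$ nearly determines $z$, and that the density of $c'$ is not much larger than $p$.

Write $x=x^F$, and choose potentials $y$ for it by a fixed measurable rule. Let $S$ be the set of edges on which $z$ and $x$ differ, and let $U$ be the set of their endpoints. The edges of $S$ are free, and they include every half edge. Every vertex of $U$ meets at least two edges of $S$, so $|U|\le s$.

The pair $(x,S)$ determines $z$. Indeed, it determines $z$ off the half cycles, and on each half cycle the degree equations then have a unique solution.

\emph{Step 1: alternating walks.} By a \emph{walk} we mean a walk along free edges whose steps are signed alternately $+$ and $-$. A $+$ step requires $x_e<1$, and a $-$ step requires $x_e>0$. Edges may be repeated. We attach three things to a walk:
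\begin{itemize}
\item Its \emph{value} is the signed sum of $c_e$ over its steps.
\item Its \emph{weight} is the sum of $|\bar c_e|$ over its steps.
\item Its \emph{type} consists of its two ends and the signs of its first and last steps.
\end{itemize}
A walk is \emph{closed} if its ends coincide and these two signs differ. The potentials telescope along a walk. So by (\ref{eq:dual}), value minus weight depends only on the type, and it is zero for closed walks.

For a connected component $K$ of $S$, put
\[ g(K)=\sum_{e\in K}c_e(z_e-x_e)=\sum_{e\in K}|\bar c_e|. \]
By (\ref{eq:excess}), $\sum_Kg(K)\le\Delta$. Take $2|z_e-x_e|$ copies of each $e\in K$, with the sign of $z_e-x_e$. Kotzig's theorem gives a closed walk of weight $2g(K)$ which covers $K$.

Call $K$ \emph{large} if $g(K)>w/2$, or if $K$ contains an endpoint of a fixed edge. There are at most $2\Delta/w+2|F|$ large components. Call $K$ \emph{small} if it is not large and contains no half edge. Every other component is covered by a closed walk of weight at most $w$ which uses a half edge.

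\emph{Step 2: chaining the small components.} Let $K_1,\dots,K_m$ be the small components. Each $K_i$ has some number $h_i$ of edges with $x_e=0$, and equally many with $x_e=1$. Independently for each $i$, choose one of the former uniformly at random, and write it as $e_i=u_iv_i$ with $u_i<v_i$.

By Kotzig's theorem, now with one copy of each edge, $K_i-e_i$ is covered by a walk from $v_i$ to $u_i$. This walk has weight at most $g(K_i)$, and it begins and ends with a $-$ step.

We arrange the small components into two lists, called \emph{chains}, taking them in increasing order of $y_{v_i}$. Append $K_i$ to the first chain, unless that chain currently ends in a component $K_k$ with $x_{u_kv_i}>0$. In that event append it to the second chain. In the support of $x$, the vertex $v_i$ has at most one neighbour outside $K_i$, so this obstruction cannot occur for both chains.

Whenever $K_i$ directly follows $K_k$ in a chain, call $f=u_kv_i$ a \emph{link}. A link is free, lies outside $S$, and has $x_f=0$. By the ordering,
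\begin{equation}\label{eq:link}
y_{u_k}+y_{v_i}\ge y_{u_k}+y_{v_k}=c_{e_k}-\bar c_{e_k}\ge-w/2.
\end{equation}
Let $S'$ be obtained from $S$ by deleting $e_1,\dots,e_m$ and adding the links. Each nonempty chain forms one component of $S'$. It is covered by a single walk, from the vertex $v_i$ of its first component to the vertex $u_i$ of its last. We call these two vertices the \emph{ends} of the chain.

\emph{Step 3: the new costs.} Define $y'$ by adding $3w$ to $y$ on $U$, and let $k_e=|e\cap U|$. For each link $f=uv$, and for each $i$, set
\[ c'_f=y'_u+y'_v+\xi_f,\qquad c'_{e_i}=c_{e_i}+12w+\zeta_i. \]
Here $\xi_f$ is uniform on $[0,w/\log n]$, $\zeta_i$ is exponential with mean 1, and all these variables are independent. For the remaining edges, set
\begin{equation}\label{eq:shift}
c'_e=\begin{cases}c_e+3wk_e&\text{if }e\in S,\\ c_e+6wk_e&\text{if }e\notin S\text{ and }x_e=0,\\ c_e&\text{if }e\notin S\text{ and }x_e=1.\end{cases}
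\end{equation}

By (\ref{eq:link}), $c'\ge0$. The pair $(x,y')$ satisfies (\ref{eq:dual}) for $c'$, so $x$ is still optimal in $P_F$. The new reduced costs $\bar c'$ agree with the old ones on $S\cap S'$, and equal $\xi_f$ on the links. Moreover,
\begin{equation}\label{eq:isolated}
|\bar c'_e|\ge3w\quad\text{for every free }e\notin S'\text{ that meets }U.
\end{equation}
Consequently, in the new instance a walk which meets $U$ and has weight at most $2w$ stays inside $S'$.

Call the data consisting of $x$, $z$, the edges $e_i$ and the chains the \emph{record} $R$ of the construction. Put $\pi(R)=\prod_{i}1/h_i$, which is the probability of the choices made in Step 2.

\emph{Step 4: recovering the record.} Fix a generic $c'$ and an integer $m\ge0$, and put
\[ r_m=\frac{10\Delta}{w}+\frac{2m}{\log n}+2|F|. \]
We claim that the records with $m$ small components from which $c'$ can arise satisfy
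\begin{equation}\label{eq:records}
\sum_R\pi(R)\le(5n^2)^{r_m+2}(m+1)(4\log n)^m.
\end{equation}

First, $c'$ determines $x$, as its unique minimiser on $P_F$. Consider the walks which cover the large components and the chains. There are at most $2\Delta/w+2|F|+2$ of them, and their total weight in the new instance is at most $3\Delta+mw/\log n$.

A walk of weight $W$ can be cut into at most $2W/w+1$ pieces, each of which has weight at most $w$ or is a single edge. To do so, repeatedly remove a maximal prefix of weight at most $w$, followed by one edge. As $w\le\Delta$, this gives at most $r_m$ pieces in all. List the single edges and the types of the other pieces.

This list and $c'$ determine $S'$, which is the union of:
\begin{itemize}
\item the listed edges;
\item for each listed type, all walks of that type whose $c'$-value is within $w$ of the least possible;
\item all closed walks of $c'$-value at most $w$ which use a half edge.
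\end{itemize}
To see this, recall that walks of one type are ordered by value exactly as they are by weight, with the same differences. Every walk in the union therefore meets $U$ and has weight at most $2w$, so it lies in $S'$ by (\ref{eq:isolated}). Conversely, weights are nonnegative, so every piece of weight at most $w$ appears in the union. The components which are neither large nor small are covered by the last item.

There are at most $4n^2$ types. Hence there are at most $(5n^2)^{r_m+2}$ possibilities for $S'$ together with the ends of the chains, and at most $m+1$ for the lengths of the chains.

Given these data, consider the edges of $S'$ whose removal separates the two ends of a chain. They are linearly ordered from one end to the other, and they include all the links of that chain. Suppose that $j_i-1$ of them lie in $K_i$, so that $1\le j_i\le2h_i\le 2n$. The numbers $j_i$, read in chain order, determine the links. The links and the ends determine the edges $e_i$, and hence $S$, $z$ and the whole record. Finally,
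\[ \pi(R)\le\prod_{i=1}^m\frac2{j_i}\qquad\text{and}\qquad\sum_{j\le2n}\frac2j\le4\log n, \]
which proves (\ref{eq:records}).

\emph{Step 5: comparing densities.} Fix a record $R$ with $m$ small components. Consider the event that its 2-factor $z$ is counted by $N_F$ and that the construction for $z$ produces $R$. Let $q_R$ be the density of $c'$ restricted to this event. Then
\begin{equation}\label{eq:total}
\E[N_F]=\sum_R\int q_R(c')\,dc'.
\end{equation}

Given $R$ and $c'$, equation (\ref{eq:shift}) determines all the old costs except those of the links and of the edges $e_i$. So $q_R(c')$ is $\pi(R)$ times an integral over these remaining costs. We bound the three kinds of factor in it.

The shifts in (\ref{eq:shift}) sum to at most $6nsw$. The edges to which (\ref{eq:shift}) applies therefore contribute at most $e^{6nsw}\prod e^{-c'_e}$.

For a link $f=uv$, the variable $\xi_f$ has density $(\log n)/w$. By (\ref{eq:dual}), the old cost satisfies $c_f\ge y_u+y_v\ge c'_f-7w$. Integrating over $c_f$ gives a factor of at most $((\log n)/w)\,e^{7w-c'_f}$. There are at most $m$ links.

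For an edge $e_i$, the densities of $c_{e_i}$ and $\zeta_i$ multiply to $e^{12w-c'_{e_i}}$, which does not depend on $c_{e_i}$. Also, $g(K_i)$ equals $c_{e_i}$ plus a quantity determined by $R$ and $c'$. The $g(K_i)$ are nonnegative and sum to at most $\Delta$. So $(c_{e_1},\dots,c_{e_m})$ ranges over a set of volume at most $\Delta^m/m!$.

Multiplying these bounds, and using $m\le s$ and $w\le1$, we obtain
\[ q_R(c')\le\pi(R)\,p(c')\,e^{7nsw}\,\frac{1}{m!}\Big(\frac{\Delta\log n}{w}\Big)^m. \]
The integral defining $q_R(c')$ vanishes unless $c'$ can arise from $R$. Inserting this bound and (\ref{eq:records}) into (\ref{eq:total}) gives
\[ \E[N_F]\le e^{7nsw}\sum_{m\ge0}(5n^2)^{r_m+2}\,\frac{m+1}{m!}\Big(\frac{4\Delta\log^2n}{w}\Big)^m. \]
Since $(m+1)(5n^2)^{2m/\log n}\le C^m$, the sum is at most
\[ (5n^2)^{10\Delta/w+2|F|+2}\exp\Big(\frac{C\Delta\log^2n}{w}\Big), \]
and the lemma follows.
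\end{proof}

\end{document}
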